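\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\bdd}{\operatorname{bdd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cv}[1]{\langle #1\rangle}

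\title{Hyperimaginaries in ordered abelian groups and their enrichments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the hyperimaginaries of an arbitrary ordered abelian group. They are weakly coded by cosets of explicit subgroups and by \emph{scales}, which are $\Q$-indexed chains of half-lines or of cosets, taken up to interleaving. Relative to the spine, the classification remains true when one adds any family of convex subgroups with any structure on it. We also show that the hypotheses in Vicar\'ia's two elimination theorems are exact dividing lines. Scales of cosets can be omitted if and only if the group has bounded regular rank. Imaginaries are fully eliminated in the coset sorts, after naming parameters, if and only if the group is dp-minimal.
\end{abstract}

\section{Introduction}
Definable sets in ordered abelian groups are well understood. Robinson and Zakon \cite{RZ} treated the regular groups. Gurevich \cite{Gurevich}, Schmitt \cite{Schmitt}, and Cluckers and Halupczok \cite{CH} reduced the general case to chains of convex subgroups, the \emph{spines}. Quotients of definable sets were studied later, largely because of their role in henselian valued fields. Vicar\'ia \cite{Vicaria} proved that a pure ordered abelian group $\Gamma$ of bounded regular rank weakly eliminates imaginaries in the \emph{quotient sorts} $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$, where $\Delta$ is a definable convex subgroup. For dp-minimal $\Gamma$ she obtained full elimination after naming constants.

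We strengthen this result in two directions, with no assumption on the rank. First, we allow quotients by \emph{type-definable} equivalence relations, on tuples of any small length. Imaginaries cannot code all of these: Adler \cite{Adler} showed that the strict order property always produces a non-eliminable hyperimaginary, by interleaving densely indexed chains. We show that in ordered abelian groups this is the only new phenomenon. Second, we allow additional structure on convex subgroups.

Our \emph{standard sorts} (Definition \ref{standard}) consist of the cosets of the groups $\Delta$, $\Delta+p^r\Gamma$ and $\Delta^{[p^s]}+p^r\Gamma$, the \emph{linear scales}, and the \emph{scales of cosets}. The \emph{coloured} groups (Definition \ref{enriched}) include all pure groups, groups with named convex subgroups, and groups with a convex valuation.

\begin{theorem}\label{A}
Let $\Gamma$ be any coloured ordered abelian group, and let $e$ be a hyperimaginary. There is a set $\mathbf c$ of standard elements, each with finitely many conjugates over $e$, such that
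\[ e\in\dcl(\mathbf c)=\bdd(e)=\dcl(e,\acl^{eq}(e)). \]
If $e$ is an imaginary, then it is definable over finitely many cosets from $\mathbf c$.
\end{theorem}

\begin{theorem}\label{B}
Let $\Gamma$ be any ordered abelian group, enriched by families of convex subgroups that carry arbitrary structure. For every hyperimaginary $e$ there are a set $\mathbf c$ of standard elements, each with finitely many conjugates over $e$, and a hyperimaginary $s$ of the spine, such that
\[\dcl(\mathbf c,s)=\dcl(e,\acl^{eq}(e)).\]
If $e$ is an imaginary, then it is definable over finitely many cosets and imaginaries of the spine, all algebraic over $e$.
\end{theorem}

\begin{theorem}\label{C}
Let $\Gamma$ be a pure ordered abelian group.
\begin{enumerate}
\item If $\Gamma$ has bounded regular rank, then it weakly eliminates hyperimaginaries in the quotient sorts and the single sort of linear scales. Otherwise some hyperimaginary $e$ is not definable over the imaginaries and linear scales in $\bdd(e)$.
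\item If $\Gamma$ is dp-minimal, then it fully eliminates hyperimaginaries in the quotient sorts and the linear scales, once the elements of all $\Gamma/\ell\Gamma$, $\ell\ge2$, are named. Otherwise it does not eliminate imaginaries in the coset sorts over any small set of parameters.
\end{enumerate}
\end{theorem}

The paper has four further sections.
\begin{enumerate}
\item Section \ref{prelim} introduces the sorts and proves the relative quantifier elimination that we need.
\item Section \ref{segments} codes definable end-segments and definable chains of cosets.
\item Section \ref{criterion} gives a substitute for Hrushovski's criterion \cite{Hrushovski} that applies to hyperimaginaries.
\item Section \ref{results} proves the three theorems.
\end{enumerate}

The closest earlier work besides \cite{Vicaria} concerns imaginaries of pure groups. Liccardo \cite{Liccardo} gave negative results for the home sort, and Derakhshan and Hrushovski \cite{DH} studied products. Wells \cite{Wells} described definable functions into the quotients that we use, as a step towards imaginaries in general ordered abelian groups. Other debts are indicated where they occur.

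\section{Preliminaries}\label{prelim}
\subsection*{Hyperimaginaries}
We work, as usual, in a saturated monster model $\M$. Definable sets may have parameters, and type-definable sets have a small set of parameters. A \emph{hyperimaginary} is the class of a small tuple under a $\emptyset$-type-definable equivalence relation. A small set of hyperimaginaries can be regarded as a single one.

We write $\dcl(e)$ and $\bdd(e)$ for the hyperimaginaries whose orbit under $\Aut(\M/e)$ is a point, respectively small. We write $\acl^{eq}(e)$ for the imaginaries with finite orbit, and we put
\[K_e=\Aut(\M/e,\acl^{eq}(e)).\]
A collection of sorts \emph{weakly eliminates} hyperimaginaries if each $e$ is definable over elements of these sorts that have finite orbit over $e$. It \emph{fully eliminates} them if these elements can be taken in $\dcl(e)$.

\begin{fact}[see \cite{LP}]\label{hyp}
Let $e$ be a hyperimaginary.
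\begin{enumerate}
\item If $Z$ is type-definable, so is the union $\Aut(\M/e)Z$ of its conjugates.
\item An imaginary in $\bdd(e)$ lies in $\acl^{eq}(e)$. Hence $K_e$ fixes every imaginary with a finite $K_e$-orbit.
\item If $d$ is a small tuple, $\Aut(\M/d)\le L\le\Aut(\M)$ and the orbit $Ld$ is type-definable, then $L$ is the stabilizer of a hyperimaginary $d/F$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{laminar family} is a $\emptyset$-definable family $\B$ of non-empty sets, any two of which are nested or disjoint. We identify its members with their codes.
\begin{enumerate}
\item A \emph{branch} is a subset of $\B$ that is totally ordered by inclusion and upward closed.
\item A \emph{ladder} is a strictly increasing sequence $(B_t)_{t\in\Q}$ in $\B$.
\item Two increasing $\Q$-sequences of sets are \emph{interleaved} if $B_t\subseteq B'_u$ and $B'_t\subseteq B_u$ whenever $t<u$. This is an equivalence relation. The class of a ladder among the ladders of $\B$ is a hyperimaginary, called a \emph{scale}.
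\end{enumerate}
\end{definition}
A sequence interleaved with a ladder is strictly increasing. Interleaved ladders from two different families have interdefinable scales.

\subsection*{Enriched groups and the standard sorts}
Throughout, $\Gamma$ is a non-trivial ordered abelian group. We write $\cv b$ for the convex subgroup generated by $b$, and $o(b)$ for the largest convex subgroup omitting $b\neq0$. For $m\ge1$ the group $\cv b+m\Gamma=[0,m|b|]+m\Gamma$ is definable uniformly in $b$.

\begin{definition}\label{enriched}
An \emph{enrichment} of $\Gamma$ consists of new sorts $P_i$, relations in $P_i\times\Gamma$ whose fibres are convex subgroups of $\Gamma$, and arbitrary structure on $P=\bigcup_iP_i$. It is \emph{coloured} if the structure on $P$ consists of unary predicates, and distinct elements of each $P_i$ have distinct fibres.
\end{definition}

Unless stated otherwise, $\M$ is an enriched group with main sort $\Gamma$. Let $\C$ be the set of its definable convex subgroups. The letter $\D$ always denotes a $\emptyset$-definable family of convex subgroups. The \emph{spine} $S$ consists of $P$ and the codes of the members of all such $\D$. A \emph{(hyper)imaginary of the spine} is one that is definable over a small subset of $S$. The group $G=\Aut(\M/S)$ is normal in $\Aut(\M)$.

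Following \cite{CH}, for a convex subgroup $\Delta$ we put
\[\Delta^{[m]}=\bigcap_{b\notin\Delta}(\cv b+m\Gamma).\]
If $\Gamma/\Delta$ is discrete and $k\in\Z$, then $k_\Delta\subseteq\Gamma$ is the coset of $\Delta$ equal to $k$ times the least positive element of $\Gamma/\Delta$.

\begin{definition}
A \emph{level} is either $0$ or a prime power $p^r$ with $r\geq1$. Let $n$ be a level and $\Delta\in\C$.
\begin{enumerate}
\item The \emph{basic groups} of level $n$ over $\Delta$ are $\Delta+n\Gamma$ and, if $n=p^r$, the groups $\Delta^{[p^s]}+n\Gamma$ with $s\ge r$.
\item The \emph{marked cosets} of level $n$ over $\Delta$ are these groups and, if $\Gamma/\Delta$ is discrete, the sets $k_\Delta+n\Gamma$. A marked coset is \emph{$w$-bounded} if the numbers $n$, $p^s$, $|k|$ occurring in it are at most $w$.
\end{enumerate}
\end{definition}

A marked coset $R$ of level $n$ over $\Delta$ is a union of cosets of $\Delta+n\Gamma$, and
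\begin{equation}\label{sandwich}
R\subseteq\Lambda+n\Gamma\quad\text{for every convex subgroup }\Lambda\supsetneq\Delta.
\end{equation}
In particular, the basic groups of a fixed level form a chain.

\begin{definition}\label{standard}
The \emph{standard elements} are:
\begin{enumerate}
\item the codes of cosets of basic groups, called simply \emph{cosets};
\item the scales of ladders $[b_t,+\infty)$, called \emph{linear scales};
\item for each prime power $n$, the scales of ladders $a+\cv{b_t}+n\Gamma$, called \emph{scales of cosets}.
\end{enumerate}
\end{definition}

\begin{example}
If $\Gamma$ is divisible and $b>0$, the scale of the ladder $[a-tb,+\infty)$ is interdefinable with the pair $(a+o(b),\,b+o(b))$.
\end{example}

\subsection*{Quantifier elimination relative to the spine}
For pure groups, the results of this subsection are a form of the relative quantifier elimination in \cite{Schmitt,CH}, and we treat congruences level by level as in \cite{CH}. We give a proof because we need arbitrary enrichments.

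For a level $n>0$, let $\s_n(x)$ be the largest convex subgroup $\Delta$ with $x\notin\Delta+n\Gamma$, or $\{0\}$ if $x\in n\Gamma$. Put $\s_n^\D=\s_n$ for $n>0$. Let $\s_0^\D(x)$ be the union of $\{0\}$ and the members of $\D$ that omit $x$. All these groups are uniformly definable from $x$.

Write $x\sim y$ if $x$ and $y$ have the same sign (positive, negative or zero) and lie in the same marked cosets. Write $x\sim_{\D,w}y$ if they have the same sign and lie in the same $w$-bounded marked cosets, where at level $0$ we only consider those over members of $\D$. Thus $\sim$ is the directed intersection of the relations $\sim_{\D,w}$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $\s=\s_n^\D(x)$, and let $R$ be a marked coset of level $n$ over $\Delta$, with $\Delta\in\D$ if $n=0$. If $\Delta\supsetneq\s$, then $x\in\Delta+n\Gamma$, so $x\in R$ if and only if $0\in R$. If $\Delta\subsetneq\s$, then $R\subseteq\s+n\Gamma$ and $x\notin\s+n\Gamma$.
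\item Let $0<n\le w$. If $x,y$ lie in the same $w$-bounded marked cosets of level $n$ over $\s_n(x)$, then they do so over every $\Delta\in\C$. Hence $\sim_{\D,w}$ is $\emptyset$-definable.
\item If $N\ne0$ and $Nx\sim_{\D,|N|w}Ny$, then $x\sim_{\D,w}y$.
\item Let $n$ be a positive power of $p$, let $\Delta$ be a convex subgroup, and let $u\notin\Delta+n\Gamma$. If $\eta\in\Delta$ is divisible by $n/p$ and by every integer prime to $p$, then $u+\eta\sim u$.
\item If $\eta\in o(u)$, then $u$ and $u+\eta$ have the same sign and lie in the same marked cosets of level $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from the definitions and \eqref{sandwich}.

(2) Put $\s=\s_n(x)$. Either $x\in\s^{[n]}\setminus(\s+n\Gamma)$, or $\s=\{0\}$ and $x\in n\Gamma$. The same alternative holds for $y$. So $\s_n(y)=\s$, and (1) applies.

(3) The case $N=-1$ is clear, so we may assume that $N=p$ is prime. If $n$ is zero or prime to $p$, multiplication by $p$ is injective modulo each basic group of level $n$. If $n$ is a power of $p$, torsion-freeness of the quotients by convex subgroups gives
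\begin{align*}
x\in k_\Delta+n\Gamma&\iff px\in(pk)_\Delta+pn\Gamma,\\
x\in\Delta^{[p^s]}+n\Gamma&\iff px\in\Delta^{[p^{s+1}]}+pn\Gamma,
\end{align*}
and likewise for $\Delta+n\Gamma$.

(4) The signs agree because $u\notin\Delta$. Let $R$ be marked of level $l$ over $\Lambda$. If $\eta\in\Lambda+l\Gamma$, then $R$ does not separate $u$ from $u+\eta$. Otherwise $\Lambda\subsetneq\Delta$ and $n\mid l$, possibly with $l=0$. Then $R\subseteq\Delta+n\Gamma$ contains neither element.

(5) A marked coset of level $0$ containing $u$ or $u+\eta$ lies over some $\Lambda\supseteq o(u)$.
\end{proof}

Note that if $\Delta\in\C$, every element of $\Delta$ is congruent modulo $p\Gamma$ to an element of $\Delta$ that is divisible by all integers prime to $p$. To see this, multiply by suitable integers congruent to $1$ modulo $p$ and use saturation.

\begin{lemma}\label{helly}
Fix a prime $p$, and consider only levels that are powers of $p$.
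\begin{enumerate}
\item If $R,R'$ are marked cosets, so is $R-R'=\{x-x':x\in R,\ x'\in R'\}$.
\item Finitely many cosets of basic groups that meet pairwise have a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $n$ be the smaller level. Adding $n\Gamma$ to both sets leaves $R-R'$ unchanged, so we may assume that both have level $n$. If they lie over different subgroups, then $R-R'$ is $R$ or $-R'$ by \eqref{sandwich}. If they lie over the same $\Delta$, use that the basic groups are nested and that each $\Delta^{[p^s]}$ contains every $k_\Delta$.

(2) Induct on the largest level $p^r$. The cosets of that level are nested; let $X$ be the smallest. If $r=1$ we are done. Otherwise $X+p^{r-1}\Gamma$ is a coset of a basic group of level $p^{r-1}$. By induction it has a point in common with all the cosets of lower level. Translate this point into $X$ by an element of $p^{r-1}\Gamma$.
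\end{proof}

A \emph{similarity} is a homomorphism $f\colon A\to\Gamma$ on a small subgroup $A\le\Gamma$ such that $f(a)\sim a$ for all $a\in A$.

\begin{proposition}\label{extend}
Every similarity extends to an element of $G$.
\end{proposition}
\begin{proof}
It is enough to extend a similarity $f\colon A\to\Gamma$ to any given $c\in\Gamma$. Back-and-forth then gives an automorphism of the ordered group that stabilizes each member of $\C$, and we extend it by the identity on $P$. So we need $c'$ with $jc'+f(a)\sim jc+a$ for all $j\in\Z$ and $a\in A$. We first reduce this to the following statement.

\smallskip
\noindent$(*)$ \emph{For all $c\in\Gamma$, finite $F\subseteq A$, $\D$ and $w$, there is $y$ with $y-f(a)\sim_{\D,w}c-a$ for all $a\in F$.}
\smallskip

By saturation it suffices to meet finitely many conditions on $c'$. By Lemma \ref{basic}(3) we may assume that they all have the same coefficient $j=N>0$. Apply $(*)$ to $Nc$, with $0\in F$ and $w\geq N$. Then $y\in N\Gamma$, and we take $c'=y/N$.

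We now prove $(*)$. If $c\in F$, take $y=f(c)$. Otherwise, translate by an element of $F$ closest to $c$ and change signs if necessary. We may thus assume that $0\in F$, that $c>0$, and that $|c-a|\ge c$ for all $a\in F$. Put $m=\lcm(1,\dots,w)$.

\emph{Congruence conditions.} Fix a prime $p\le w$. By Lemma \ref{basic}(2), the conditions of $p$-power level reduce to finitely many equivalences
\[y\in X_i'\iff c\in X_i,\qquad X_i=a_i+R_i,\quad X_i'=f(a_i)+R_i,\]
where $a_i\in F$ and $R_i$ is a marked coset of a basic group $H_i$. By Lemma \ref{helly}(1), $X_i$ meets $X_j$ if and only if $X_i'$ meets $X_j'$. By Lemma \ref{helly}(2), for each index set $J$ the intersections $X_J=\bigcap_{i\in J}X_i$ and $X_J'=\bigcap_{i\in J}X'_i$ are both empty or both cosets of $H_J=\bigcap_{i\in J}H_i$.

We finish with the counting argument of Baur and Monk. Let $J=\{i:c\in X_i\}$, and suppose that the $X_i'$ with $i\notin J$ cover $X_J'$. By Neumann's lemma \cite{Neumann}, those for which $[H_J:H_J\cap H_i]$ is finite already cover it. Count cosets of the intersection of these finite-index subgroups by inclusion--exclusion. It follows that the corresponding $X_i$ cover $X_J$, which is false because of $c$. So the conditions at $p$ have a solution. By the Chinese remainder theorem, some $y_0$ satisfies all conditions of positive level, and so does every element of $y_0+m\Gamma$.

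\emph{Order conditions.} Let $\Delta$ be the largest of the groups $\s_n^\D(c)$ with $n\le w$. Then $c\notin\Delta$, and each member of $\D$ is contained in $\Delta$ or contains $c$. Put $\Delta'=\bigcup_kk_\Delta$ if $\Gamma/\Delta$ is discrete, and $\Delta'=\Delta$ otherwise. We shall find $y\in(y_0+m\Gamma)\cap\cv c$ such that, for each $a\in F$, the elements $u=c-a$ and $u'=y-f(a)$ satisfy one of the following:
\begin{itemize}
\item they are congruent modulo $\Delta$;
\item they lie outside $\Delta'$ and have the same sign.
\end{itemize}
Since $u\notin\Delta$, this settles the signs and the marked cosets of level $0$ over subgroups of $\Delta$. If $c\in\Lambda\in\D$, then $y\in\Lambda$ too, and the marked cosets over $\Lambda$ are settled by $f(a)\sim a$.

Suppose first that $c\in k_\Delta$ for some $k$. The conditions for $a=0$ give $y_0\in k_\Delta+n\Gamma$ for each prime power $n\le w$, because only $k$ modulo $n$ matters. Choose $y\in k_\Delta\cap(y_0+m\Gamma)$. If $a\in\Delta'$, then $f(a)\equiv a$ modulo $\Delta$, and the first alternative holds. Otherwise the second holds.

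Suppose now that $c>\Delta'$. Let $\varepsilon_0>\Delta'$ be the minimum of $c$ and the elements $f(a)$ with $a\in F$, $a>\Delta'$. Choose $\varepsilon>\Delta'$ with $(2m+2)\varepsilon\le\varepsilon_0$. This is possible by density if $\Gamma/\Delta$ is dense, and by saturation if it is discrete. For each prime power $n\le w$ we have $c\in\Delta^{[n]}$, so $y_0\in\Delta^{[n]}\subseteq\cv\varepsilon+n\Gamma$. Hence $y_0\in\cv\varepsilon+m\Gamma$, and we can choose $y\in[\varepsilon,(m+1)\varepsilon]$ congruent to $y_0$. If $a\in\Delta'$ or $a<0$, then $u,u'>\Delta'$. If $a>\Delta'$, then $a\ge2c$ and $f(a)\ge2y$, so $u,u'<\Delta'$.
\end{proof}

\begin{corollary}\label{qe}
Let $\varphi(\bar x,\bar z)$ be a formula without parameters, with $\bar x$ in $\Gamma$ and $\bar z$ in sorts of $S$. There are $\D$, $w$ and finitely many $\Z$-linear forms $\ell_i$ such that
\[\bigwedge_i\ell_i(\bar a)\sim_{\D,w}\ell_i(\bar a')\ \Longrightarrow\ \forall\bar z\,\big(\varphi(\bar a,\bar z)\leftrightarrow\varphi(\bar a',\bar z)\big).\]
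In particular, let $Z$ be a definable subset of the product of $\Gamma$ with finitely many sorts of $S$. There are $\D$, $w$, $N\geq1$ and a finite $F\subseteq\Gamma$ such that the fibres $Z_x$ and $Z_{x'}$ coincide whenever $Nx-a\sim_{\D,w}Nx'-a$ for all $a\in F$.
\end{corollary}
\begin{proof}
Use Proposition \ref{extend} and compactness. Lemma \ref{basic}(3) provides the common coefficient $N$.
\end{proof}

\begin{corollary}\label{trace}
Let $h$ be a hyperimaginary and $K=\Aut(\M/h)$. Then $GK$ is the stabilizer of a hyperimaginary $s=d/F$, with $d$ a small tuple from $S$. If $h$ is a set of imaginaries, then $s$ is interdefinable with a set of imaginaries of the spine.
\end{corollary}
\begin{proof}
Take a small subgroup $A\le\Gamma$ and a small $P_0\subseteq P$ with $h\in\dcl(A,P_0)$. Let $d$ list $P_0$ and all the $\s_n^\D(a)$ with $a\in A$. An automorphism $\tau$ fixing $d$ fixes each marked coset over these groups. So $\tau|_A$ is a similarity by Lemma \ref{basic}(1). By Proposition \ref{extend} it agrees on $A\cup P_0$ with an element of $G$, whence $\tau\in GK$. The orbit $GKd=KGd=Kd$ is type-definable, so Fact \ref{hyp}(3) applies.

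If $h$ consists of imaginaries, consider the codes of the $h$-definable sets in $\tp(d/h)$. They are fixed by $GK$, hence definable over $d$. An automorphism fixing all of them sends $d$ into $Kd$, so it lies in $GK$.
\end{proof}

\section{Definable end-segments and chains of cosets}\label{segments}
The first proposition extends the description of end-segments in \cite[Section 3]{Vicaria} to all enriched groups.

\begin{proposition}\label{end}
A definable end-segment $D\ne\emptyset,\Gamma$ of $\Gamma$ is interdefinable with a coset of its stabilizer $\Delta=\{\delta:D+\delta=D\}\in\C$.
\end{proposition}
\begin{proof}
For each $\delta>\Delta$ choose $x_\delta\notin D$ with $x_\delta+\delta\in D$. If $\Gamma/\Delta$ is discrete, taking $\delta\in1_\Delta$ shows that $D/\Delta$ has a least element, and this element codes $D$. So assume that $\Gamma/\Delta$ is dense.

Take $\D,w,N,F$ for $D$ from Corollary \ref{qe}, and put $m=\lcm(1,\dots,w)$. Fix $\delta>\Delta$ and put $\eta=Nm\delta$. Since $x_\delta+m\delta\in D$, there is $a\in F$ such that $u=Nx_\delta-a$ satisfies $u\not\sim_{\D,w}u+\eta$. As $\eta\in m\Gamma$, either the signs differ, or a $w$-bounded marked coset $R$ of level $0$ over some $\Lambda$ separates the two elements. In the latter case $\eta\notin\Lambda$, so all elements of $R$ have absolute value at most $(w+1)\eta$. In both cases
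\[|Nx_\delta-a|\le L\delta,\qquad L=(w+2)Nm.\]
Since $F$ is finite, one $a$ works for a set of $\delta$ that is coinitial above $\Delta$.

Work in $\Gamma/\Delta$. If $Nz>a$, choose such a $\delta$ with $(L+N)\delta<Nz-a$. Then $x_\delta+\delta<z$, so $z\in D$. In the same way, $Nz<a$ implies $z\notin D$. Hence $D$ is defined by $Nz>a$ or by $Nz\ge a$, modulo $\Delta$. Conversely, $N(x_\delta+\delta)\le a+(L+N)\delta$ shows that $a+\Delta$ is the infimum of the image of $ND$.
\end{proof}

Fix $\D$ and $n=p^r$. Let $H(\Delta)$ denote either $\Delta+n\Gamma$ or, for a fixed $s\ge r$, the group $\Delta^{[p^s]}+n\Gamma$. The cosets of the groups $H(\Delta)$ with $\Delta\in\D$ form a laminar family, which we call a \emph{congruence family}. A definable branch of it may have empty intersection. We code it by a coset of a possibly higher level.

\begin{proposition}\label{chain}
Let $Q$ be a non-empty definable branch of a congruence family. There is a coset $Y$, definable over the code of $Q$, such that every $\sigma\in G$ fixing $Y$ fixes $Q$.
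\end{proposition}
\begin{proof}
If $Q$ has a least member, take it for $Y$. Otherwise let $\E$ be the set of $\Delta\in\D$ for which $Q$ contains a coset $B_\Delta$ of $H(\Delta)$. Then $\E$ has no least member. For $\Delta\in\E$, by \eqref{sandwich}, a unique coset $C_\Delta$ of $\Delta+n\Gamma$ contains all the $B_\Lambda$ with $\Lambda\in\E$ and $\Lambda\subsetneq\Delta$. We have $B_\Delta=C_\Delta+H(\Delta)$, and the $C_\Delta$ form a chain without a least member.

Take $N$ and $F$ from Corollary \ref{qe} for the set $\{(x,\Delta):\Delta\in\E,\ x\in C_\Delta\}$. Put $n'=p^{v_p(N)}n$ and $Y_\Delta=NC_\Delta+\Delta+n'\Gamma$. The $Y_\Delta$ are nested cosets of the groups $\Delta+n'\Gamma$, and $C_\Delta=\{x:Nx\in Y_\Delta\}$.

We claim that $Y=\bigcap_{\Delta\in\E}Y_\Delta$ meets $F$. If not, some $Y_\Delta$ misses $F$. Choose $\Lambda\in\E$ with $C_\Lambda\subsetneq C_\Delta$. Then $\Delta\not\subseteq\Lambda+p\Gamma$, since otherwise $\Delta=\Lambda+p\Delta=\Lambda+n\Delta$. Pick $\delta\in\Delta\setminus(\Lambda+p\Gamma)$ divisible by all integers prime to $p$. Let $x\in C_\Lambda$ and $x'=x+p^{r-1}\delta$, so that $x'\notin C_\Lambda$. For $a\in F$ we have $Nx-a\notin\Delta+n'\Gamma$. Lemma \ref{basic}(4) gives $Nx'-a\sim Nx-a$, contrary to the choice of $N$ and $F$.

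So $Y$ is a coset of $\bigcap_{\Delta\in\E}(\Delta+n'\Gamma)$. This group equals $(\bigcap\E)^{[n']}$, because $\E$ has no least member, and hence it is basic. Clearly $Y$ is definable over the code of $Q$. If $\sigma\in G$ fixes $Y$, then it fixes each $Y_\Delta=Y+\Delta+n'\Gamma$, hence each $C_\Delta$ and each $B_\Delta$.
\end{proof}

\section{An abstract criterion to eliminate hyperimaginaries}\label{criterion}
Hrushovski's criterion \cite{Hrushovski} asks for density of definable types and for codes of such types. Over a hyperimaginary we replace definable types by types whose branches are invariant. Propositions \ref{density} and \ref{separate} hold in every complete theory.

\subsection*{Density of types with invariant branches}
The type below plays the role of the generic type of a ball in \cite{HHM}.

\begin{proposition}\label{density}
Let $K=K_e$, and let $X$ be a non-empty $K$-invariant type-definable set in a small tuple of variables $x$. There is a global type $q(x)$ concentrating on $X$ such that, for each laminar family $\B$ in finitely many of these variables, the branch $\{B\in\B:B\in q\}$ is $K$-invariant.
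\end{proposition}
\begin{proof}
Let $W$ be a minimal non-empty closed $K$-invariant set of global types concentrating on $X$. It suffices to show that no $B\in\B$ belongs to some but not all types of $W$.

Suppose that $B$ does. By minimality and compactness, finitely many $K$-conjugates of $B$ cover $W$. The maximal ones among them, $B_1,\dots,B_k$, are pairwise disjoint. Each meets $W$, and $k\ge2$. A member of $\B$ that meets every $B_i$ cannot be contained in any of them, so it contains them all. Therefore the $K$-invariant set $\mathcal U$ of members of $\B$ belonging to every type of $W$ equals $\{B':B'\supseteq B_1\cup\dots\cup B_k\}$, which is definable.

For $q\in W$, let $D_q$ be the union of the chain $\{B'\in\B\setminus\mathcal U:B'\in q\}$. If $B_j\in q$, then
\[D_q=\bigcup\{B'\in\B\setminus\mathcal U:B'\supseteq B_j\}.\]
So the $D_q$ are definable, finite in number, and permuted by $K$. By Fact \ref{hyp}(2), $K$ fixes each of them. Thus $D_q$ contains every conjugate of $B_j$, and in particular every $B_i$. Some member of the chain then meets every $B_i$, and so lies in $\mathcal U$. This is a contradiction.
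\end{proof}

\subsection*{Coding of invariant branches}
The next proof is Urysohn's construction, in the ordered form due to Nachbin \cite{Nachbin}.

\begin{proposition}\label{separate}
Let $K=\Aut(\M/h)$ for a hyperimaginary $h$, and let $Q$ be a $K$-invariant branch of a laminar family $\B$. Suppose that $\sigma\in\Aut(\M)$ fixes all $K$-invariant definable branches and all $K$-invariant scales of $\B$. Then $\sigma Q=Q$. If $h$ is a set of imaginaries, the hypothesis on scales is unnecessary.
\end{proposition}
\begin{proof}
Since we may also use $\sigma^{-1}$, it suffices to show that $\sigma B\neq B'$ whenever $B\in Q$ and $B'\in\B\setminus Q$. The orbit $KB\subseteq Q$ is type-definable. Its members are pairwise comparable, and none is contained in $B'$. By compactness, some definable superset of $KB$ has the same two properties. Its upward closure $D_1$ is a definable branch that contains $KB$ and omits $B'$. If $h$ consists of imaginaries, we can take $D_1$ to be $h$-definable, and we are done.

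In general we use the following interpolation. \emph{If $Z$ is a $K$-invariant type-definable subset of a definable branch $D$, then there is a definable branch $D'\supseteq Z$ with $KD'\subseteq D$.} Indeed, $V=K(\B\setminus D)$ is type-definable, downward closed and disjoint from $Z$. Take the upward closure of a definable superset of $Z$ that is disjoint from $V$.

Apply this first to $KB\subseteq D_1$, obtaining $D_0$, and then repeatedly to inclusions $KD_t\subseteq D_u$. We obtain definable branches $D_t$, for dyadic $t\in[0,1]$, such that $B\in D_0$ and $KD_t\subseteq D_u$ for $t<u$. If $D_t=D_u$ for some $t<u$, this branch is $K$-invariant. It is then fixed by $\sigma$, so $\sigma B\ne B'$.

Otherwise, for dyadic $t\in(0,1)$, the set
\[Z_t=\bigcap_{u>t}D_u\setminus\bigcup_{u<t}D_u\]
is non-empty by saturation, and it is $K$-invariant. For $t<u$, each member of $Z_u$ is properly contained in each member of $Z_t$. Pick $B_t\in Z_t$. After reindexing by an order-reversing bijection with $\Q$, these sets form a ladder. Any other choice is interleaved with it, so its scale is $K$-invariant, and therefore fixed by $\sigma$. As $B\in D_0$, we have $B\supseteq B_t$. Hence $\sigma B\supseteq\sigma B_t\supseteq B_u$ for $t<u$. Thus $\sigma B\in D_1$, and $\sigma B\neq B'$.
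\end{proof}

We return to enriched groups.

\begin{corollary}\label{codebranch}
Let $K=K_e$. Let $\mathbf c$ be the set of standard elements fixed by $K$, or only the set of such cosets if $e$ is an imaginary. Let $\sigma\in\Aut(\M/\mathbf c)$.
\begin{enumerate}
\item $\sigma$ fixes each $K$-invariant branch of each $\emptyset$-definable family of non-empty end-segments of $\Gamma$.
\item If $\sigma\in G$, then $\sigma$ fixes each $K$-invariant branch of each congruence family.
\end{enumerate}
\end{corollary}
\begin{proof}
We check the hypotheses of Proposition \ref{separate}.

(1) A non-empty definable branch $Q$ consists of the members that contain $\bigcap Q$, or of those that contain it properly. So Proposition \ref{end} handles definable branches. Given a ladder $(D_t)$, choose $b_t\in\bigcap_{u>t}D_u\setminus\bigcup_{u<t}D_u$. The ladder $[b_t,+\infty)$ is interleaved with $(D_t)$, so the scale of $(D_t)$ is interdefinable with a linear scale.

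(2) Proposition \ref{chain} handles definable branches. A ladder can be written as $a+H(\Delta_t)$, with $a$ in its intersection and $(\Delta_t)$ strictly increasing. Choose $b_t\in\bigcap_{u>t}\Delta_u\setminus\bigcup_{u<t}\Delta_u$. By \eqref{sandwich}, the ladder is interleaved with $a+\cv{b_t}+n\Gamma$.
\end{proof}

\subsection*{Scales with a bounded orbit}
The \emph{truncation} $\alpha_{>t}$ of the scale $\alpha$ of $(B_u)$ is the scale of $(B_u)_{u>t}$, reindexed by a fixed isomorphism with $\Q$. A scale is interdefinable with the family of its truncations.

\begin{lemma}\label{bounded}
Let $\alpha\in\bdd(e)$ be the scale of a ladder $(B_u)$ of subsets of $\Gamma$.
\begin{enumerate}
\item If $\tau\in\Aut(\M/e)$ and $\tau B_t$ meets $B_t$, then $\tau$ fixes $\alpha_{>t}$. In particular, if $\alpha$ is linear then $\alpha\in\dcl(e)$.
\item Each $\alpha_{>t}$ has finitely many conjugates over $e$.
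\item $K_e$ fixes $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t<u<u'$. The sets $\tau B_u$ and $B_{u'}$ meet, so they are comparable. Suppose that $B_{u'}\subseteq\tau B_u$. Then $\tau^iB_{u'}\subseteq\tau^jB_u$ for all $i<j$. By compactness there are arbitrarily long sequences of $e$-conjugates of the ladder with this pattern. They are pairwise not interleaved, which contradicts boundedness. So $\tau B_u\subseteq B_{u'}$, and the same holds for $\tau^{-1}$.

(2) Ladders with disjoint $t$-th members are not interleaved. By compactness and boundedness, a maximal family of pairwise disjoint conjugates $\tau_iB_t$ is therefore finite. For each $\tau\in\Aut(\M/e)$, part (1) applies to some $\tau_i^{-1}\tau$.

(3) Fix $t'<t$, and let $q$ be given by Proposition \ref{density} for the set $X=\bigcup_{\kappa\in K_e}\kappa B_{t'}$. This set is covered by a small number of $K_e$-conjugates of $B_t$, one for each conjugate of $\alpha$. By compactness $q$ contains one of them, and by invariance it contains all $K_e$-conjugates of $B_t$. These therefore meet pairwise, and (1) applies.
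\end{proof}

\section{Main results}\label{results}
Fix a hyperimaginary $e$. Let $K=K_e$, let $\mathbf c$ be as in Corollary \ref{codebranch}, and let $s=d/F$ be the hyperimaginary with stabilizer $GK$ given by Corollary \ref{trace}. The set $\mathbf c$ is small, because each of its elements is determined by the type of a representative over a fixed small set.

\begin{proof}[Proof of Theorem \ref{B}]
We first show that every $\sigma\in G$ fixing $\mathbf c$ lies in $K$. Regard $h=(e,\acl^{eq}(e))$ as an equivalence class $X$ of tuples $(\bar x,\bar z)$, with $\bar x$ in $\Gamma$ and $\bar z$ in $P$. Let $q$ be given by Proposition \ref{density} for $X$.

Let $\ell$ be a linear form. The non-empty preimages under $\ell$ of the members of a laminar family again form a laminar family. So Corollary \ref{codebranch} gives
\begin{equation}\label{avoid}
q\vdash\ell(\bar x)\notin B\mathbin\triangle\sigma B
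\end{equation}
whenever $B$ is a definable end-segment or a coset of a basic group of positive level. It also holds for cosets of level $0$, since these are differences of two end-segments.

For given $b\in\Gamma$, $\D$ and $w$, we claim that finitely many such sets $B\mathbin\triangle\sigma B$ cover
\[\{u:u-b\not\sim_{\D,w}u-\sigma b\}.\]
The signs are handled by $B=[b,+\infty)$ and $B=(b,+\infty)$. Suppose that a $w$-bounded marked coset $R$ of level $n$ over $\Delta$, with $\Delta\in\D$ if $n=0$, separates $u-b$ from $u-\sigma b$. Put $\s=\s_n^\D(b-\sigma b)$. By Lemma \ref{basic}(1), $\Delta\subseteq\s$. If $\Delta=\s$, there are finitely many possible $R$, and we use $B=b+R$; note that $\sigma R=R$. If $\Delta\subsetneq\s$, then $B=b+\s+n\Gamma$ is disjoint from $\sigma B$, and $u$ lies in one of these two sets. This proves the claim.

By \eqref{avoid}, we get $q\vdash\ell(\bar x)-b\sim_{\D,w}\ell(\bar x)-\sigma b$ for all $\ell,b,\D,w$. Since $\sigma$ fixes $P$, Corollary \ref{qe} gives $\sigma q=q$. Thus $q$ concentrates on both $X$ and $\sigma X$. These two classes therefore coincide, and $\sigma\in K$.

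Now let $\tau$ fix $\mathbf c$ and $s$. Write $\tau=\sigma\kappa$ with $\sigma\in G$ and $\kappa\in K$. Then $\sigma$ fixes $\mathbf c$, so $\tau\in K$. Hence $K=\Aut(\M/\mathbf c,s)$. The cosets in $\mathbf c$ lie in $\acl^{eq}(e)$. By Lemma \ref{bounded}(2), we may replace each scale in $\mathbf c$ by its truncations, which have finite orbits over $e$. If $e$ is an imaginary, use the last part of Corollary \ref{trace} and compactness.
\end{proof}

\subsection*{The coloured case}
It remains to eliminate $s$. We glue automorphisms along a cut, as is done for coloured chains in \cite{Rubin}.

\begin{lemma}\label{glue}
Let $N$ be a coloured group, $\rho\in\Aut(N)$, and $I$ a $\rho$-invariant initial segment of $\C(N)$. The permutation of $\C(N)$ that agrees with $\rho$ on $I$ and is the identity elsewhere is elementary.
\end{lemma}
\begin{proof}
Assume $I\ne\emptyset$ and put $C=\bigcup I$. Pass to an $\aleph_1$-saturated elementary extension $(N^*,\rho^*,C^*)$ of $(N,\rho,C)$. The group $C^*$ is $\aleph_1$-saturated, hence pure-injective \cite{Prest}, and it is pure in $\Gamma^*$. So $\Gamma^*=H\oplus C^*$, and the order is lexicographic. The map $\mathrm{id}_H\oplus\rho^*|_{C^*}$ is an automorphism of the ordered group. It acts as $\rho^*$ on convex subgroups of $C^*$, and it fixes those containing $C^*$. Extend it to $P^*$ by $\rho^*$ on the elements whose fibre lies in $C^*$, and by the identity on the others. This automorphism of $N^*$ induces the required permutation.
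\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\sigma\in\Aut(\M/\mathbf c)$. We show that $\sigma$ fixes $s=d/F$. Each element of $P$ is interdefinable with its fibre, so we may take $d$ to be a tuple from $\C$. Let $q(\bar z)$ be given by Proposition \ref{density} for the $F$-class of $d$.

For each variable $z_j$ and each $\D$, the set $\{\Lambda\in\D:q\vdash z_j\subseteq\Lambda\}$ is $K$-invariant and upward closed. Identify $\Lambda$ with the end-segment $\Lambda\cup\Gamma_{>0}$. Corollary \ref{codebranch}(1) then shows that this set is $\sigma$-invariant.

Take $N\succ\M$ containing a realization $d^*$ of $q$, with an automorphism $\rho$ extending $\sigma$. Consider finitely many entries $\Lambda_i$ of $d$. For each $\Lambda_i$ moved by $\sigma$, let $J_i$ be the convex hull in $\C(N)$ of the strictly monotone orbit $(\sigma^k\Lambda_i)_{k\in\Z}$. These hulls are $\rho$-invariant, and any two are equal or disjoint. By the previous paragraph they contain no entry of $d^*$. By Lemma \ref{glue}, applied at the two ends of each hull, the permutation that agrees with $\rho$ on $\bigcup_iJ_i$ and is the identity elsewhere is elementary. It fixes $d^*$ and sends each $\Lambda_i$ to $\sigma\Lambda_i$. Hence $\tp(d^*,d)=\tp(d^*,\sigma d)$. From $F(d^*,d)$ we obtain $F(d^*,\sigma d)$, and so $F(d,\sigma d)$.

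Together with the preceding proof, this gives $K=\Aut(\M/\mathbf c)$. Finally, let $e'\in\bdd(e)$ and apply this conclusion to $(e,e')$. Then $e'$ is definable over standard elements in $\bdd(e)$. These are fixed by $K$, by Fact \ref{hyp}(2) and Lemma \ref{bounded}(3). So $\bdd(e)=\dcl(\mathbf c)$. As before, we replace scales by their truncations.
\end{proof}

\begin{corollary}
In a coloured group, every hyperimaginary is interdefinable with a family of finite sets of finite tuples of standard elements.
\end{corollary}
\begin{proof}
Take the $\Aut(\M/e)$-orbits of the finite tuples from the set $\mathbf c$ of Theorem \ref{A}. If $\tau$ fixes all these orbits, then by compactness it agrees on $\mathbf c$ with an element of $\Aut(\M/e)$. So $\tau$ fixes $e$.
\end{proof}

\subsection*{The case of bounded regular rank}
From now on $\Gamma$ is pure. It has bounded regular rank if and only if each $\s_p$ has finite range, and in that case $\C$ is countable and all its members are $\emptyset$-definable \cite[Section 2]{Farre}.

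\begin{proof}[Proof of Theorem \ref{C}(1)]
Suppose that the regular rank is bounded, and let $n$ be a prime power. Each group $\cv b+n\Gamma$ equals $\Lambda+n\Gamma$, where $\Lambda\in\C$ is the largest convex subgroup contained in it. This definable family is therefore countable, hence finite. So there are no scales of cosets, and each $\Delta^{[n]}$ has the form $\Lambda+n\Gamma$. Now apply Theorem \ref{A}.

Suppose instead that $\s_p$ has infinite range. Choose a countable model $M_1$ containing elements $x_k\notin p\Gamma$ for which the groups $\Delta_k=\s_p(x_k)$ strictly decrease. The groups $\Delta_k+p\Gamma$ also strictly decrease. So there are $2^{\aleph_0}$ decreasing chains $(C_k)$ in which $C_k$ is a coset of $\Delta_k+p\Gamma$ meeting $M_1$. For $j\ne0$ put $n_j=p^{v_p(j)+1}$. For each $j\neq0$ and $b\in M_1$, at most one chain satisfies $jC_k+b\subseteq\Delta_k+n_j\Gamma$ for all $k$. Fix a chain that satisfies none of these countably many conditions.

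Let $(B_i)$, indexed by $\Q\times\{0,1\}$ in the lexicographic order, be a Morley sequence over $M_1$ of a non-principal ultrafilter limit of the $C_k$. It is strictly increasing and lies below every $C_k$. Write $B_i=a+\Lambda_i+p\Gamma$, where $a\in\bigcap_iB_i$, $\Lambda_i\in\C$ and $\Lambda_i\subseteq\bigcap_k\Delta_k$. The ladders $(B_{(t,0)})$ and $(B_{(t,1)})$ have the same scale $\alpha$. Put $e=(M_1,\alpha)$.

We claim that $\acl^{eq}(e)=\dcl^{eq}(M_1)$. Any $\gamma\in\acl^{eq}(e)$ is algebraic over both $M_1B_I$ and $M_1B_{I'}$, for some disjoint finite index sets $I,I'$. Let $i$ be the largest of these indices, say $i\in I$. The type of $B_i$ over $\acl^{eq}(M_1B_{<i})$ is finitely satisfiable in $M_1$, and this set contains $\gamma$. So $\gamma$ is algebraic over $M_1B_{I\setminus\{i\}}$. Repeating this until one index set is empty proves the claim.

Choose $\delta\in\Lambda_{(1,0)}\setminus(\Lambda_{(0,0)}+p\Gamma)$ divisible by all integers prime to $p$. If $j\ne0$ and $u\in ja+M_1+\Z\delta$, then $u\notin\Delta_k+n_j\Gamma$ for some $k$. Hence $u+j\delta\sim u$ by Lemma \ref{basic}(4). By Proposition \ref{extend}, some $\sigma\in G$ fixes $M_1$ and $\delta$ and sends $a$ to $a+\delta$. It moves $\alpha$, because $\sigma B_{(0,0)}$ is disjoint from $B_{(0,0)}$. It fixes $\acl^{eq}(e)$ by the claim. Moreover, $\sigma^p$ fixes $e$.

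Let $\beta\in\bdd(e)$ be the linear scale of a ladder $(D_t)$. By Lemma \ref{bounded}(1), $\sigma^p$ fixes $\beta$. If $\sigma$ moved $\beta$, we would have $D_u\subseteq\rho D_t$ for some $t<u$ and $\rho\in\{\sigma,\sigma^{-1}\}$. Then $D_u\subseteq\rho^pD_t$, which is impossible. So $\sigma$ fixes all imaginaries and linear scales in $\bdd(e)$, but it moves $e$.
\end{proof}

\subsection*{The dp-minimal case}
A pure group $\Gamma$ is dp-minimal if and only if $\Gamma/p\Gamma$ is finite for every prime $p$ \cite[Proposition 5.1]{JSW}. In that case its regular rank is bounded.

\begin{proof}[Proof of Theorem \ref{C}(2)]
Suppose that $\Gamma$ is dp-minimal, and adjoin the named elements to $e$. All cosets of positive level then lie in $\dcl(e)$. The sorts $\Gamma/\Delta$ are linearly ordered, so their elements with finite orbit lie in $\dcl(e)$. The same holds for linear scales by Lemma \ref{bounded}(1). Now apply part (1).

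Suppose that $\Gamma/p\Gamma$ is infinite, and let $M_0$ be a small model. We find a finite subset of $\Gamma/p\Gamma$ that is not coded over $M_0$ by cosets.

\emph{Step 1. There is a proper convex subgroup $\Delta$, which is a countable union of members of $\C$, such that:}
\begin{itemize}
\item[(a)] \emph{$[\cv b+p\Gamma:\Delta+p\Gamma]$ is infinite for all $b\notin\Delta$;}
\item[(b)] \emph{if $\Delta$ is definable, some convex subgroup $\Delta^*\supsetneq\Delta$ lies in every $\Delta^{[p^s]}$.}
\end{itemize}
If $\s_p$ has infinite range, take the union of a strictly increasing sequence of its values. By saturation this group is not definable and satisfies (a). Otherwise there are only finitely many groups $\cv b+p\Gamma$, and two consecutive ones $H\subsetneq H^*$ have infinite relative index. Let $\Delta$ and $\Delta^*$ be the largest convex subgroups contained in $H$ and $H^*$. Then (a) is clear. For $b\in\Delta^*\setminus\Delta$ the group $\Delta^*/\cv b$ is $p$-divisible, which gives (b).

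By (a), $\Gamma/\Delta$ is dense. By saturation, $o(x)\supsetneq\Delta$ for all $x\notin\Delta$, and the index of $\Delta+p\Gamma$ is not small.

\emph{Step 2. The finite set.} Consider the groups $\{z:jz\in H\}$, with $j\ne0$ and $H$ basic of positive level. For fixed $j$ and a fixed level they form a chain. So only countably many have finite index, and we can choose $\delta\notin\Delta+p\Gamma$ in all of those. Put $A_0=M_0+\Z\delta$.

For each $j\neq0$ and each level $n>0$, list the marked cosets $R$ of level $n$ over $\s_n(j\delta)$ whose group omits $j\delta$. For $b\in A_0$, the set $\{z:jz+b\in R\}$ is empty or a coset of a subgroup of infinite index. By Neumann's lemma and saturation, some $a$ avoids all these sets. After adding a large element divisible by all integers, we may assume that $A_0\subseteq o(a)$.

By Lemma \ref{basic}(1), any marked coset of positive level whose group omits $j\delta$ is contained in a listed one. Together with Lemma \ref{basic}(5), this gives $ja+b\sim ja+b+j\delta$ for all $j\in\Z$ and $b\in A_0$. So some $\sigma\in G$ fixes $A_0$ and sends $a$ to $a+\delta$. It stabilizes
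\[E=\{a+i\delta+p\Gamma:0\le i<p\}.\]

\emph{Step 3. $E$ is not coded.} Suppose that the code of $E$ is interdefinable over $M_0$ with finitely many cosets $y_i+H_i$, where $H_i$ has level $n_i$ over $\Lambda_i$. Then $\sigma y_i-y_i\in H_i$. A formula $\varphi(a,\delta,\bar y,\bar b,\bar\Lambda)$, with $\bar b$ in $M_0$, says that $E$ is the value of a fixed $\bar b$-definable function at these cosets. Let $A$ be the group generated by $a,\delta,\bar y,\bar b$. Corollary \ref{qe} gives $\D$, $w$ and finitely many linear forms; let $F_0\subseteq A$ be the set of their values. We may assume that $w\ge p$ and that $w\ge n_i$ for all $i$. Write $\lcm(1,\dots,w)=p^rm_0$ with $p\nmid m_0$.

The element $\delta$ has order $p^r$ modulo $\Delta+p^r\Gamma$. Since $\Z/p^r\Z$ is self-injective, there is a homomorphism $\mu\colon\Gamma\to\Z/p^r\Z$ that kills $\Delta$ and has $\mu(\delta)=1$. The quotient of $A$ by $A'=\{x\in A:\sigma x-x\in\Delta\}$ is free. So $x\mapsto\mu(\sigma x-x)$ lifts to a homomorphism $\lambda\colon A\to\Z$ vanishing on $A'$. Thus $\lambda$ kills $\delta$, $\bar b$ and $A\cap\Delta$, and $\lambda(a)\equiv1$ modulo $p$. If $n=0$ or $n\mid p^r$, then
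\begin{equation}\label{lambda}
\sigma x-x\in\Delta+n\Gamma\ \Longrightarrow\ n\mid\lambda(x).
\end{equation}

Consider the finitely many groups $\Lambda_i$, $o(x)$ and $\s_n(x)$, for $0\ne x\in F_0$ and $0<n\le w$, together with $\Delta^*$ if $\Delta$ is definable. Choose a convex subgroup $\Theta\supsetneq\Delta$ contained in all those that properly contain $\Delta$. By (a), $m_0\Theta$ meets infinitely many cosets of $\Delta+p\Gamma$. Avoiding finitely many of them, choose $\varepsilon\in m_0\Theta$ such that
\begin{itemize}
\item $\varepsilon\notin\Z\delta+p\Gamma$;
\item $x+\lambda(x)\varepsilon\notin\Delta+n\Gamma$ whenever $x\in F_0$, $n\mid p^r$ and $n\nmid\lambda(x)$.
\end{itemize}
For $x\in A$ put $x'=x+\lambda(x)\varepsilon$.

We check that $x'\sim_{\D,w}x$ for $x\in F_0$. If $x\in\Delta$, then $x'=x$. Otherwise $\varepsilon\in o(x)$ settles the sign and level $0$. Levels dividing $m_0$ or $\lambda(x)$ are clear. At a remaining level $n$, neither $x$ nor $x'$ lies in $\Delta+n\Gamma$, by \eqref{lambda} and the choice of $\varepsilon$. So $\s_n(x)\supseteq\Delta$. If the inclusion is proper, then $\varepsilon\in\s_n(x)$. If it is not, then every marked coset of level $n$ over $\Delta$ other than $\Delta+n\Gamma$ is a group containing $\varepsilon$, by (b) and density. In both cases Lemma \ref{basic}(2) applies.

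We also have $y_i'-y_i\in H_i$. This is clear if $n_i\mid m_0$. Otherwise it follows from \eqref{lambda} if $H_i\subseteq\Delta+n_i\Gamma$, and in the remaining case $\varepsilon\in H_i$.

Hence $\varphi(a',\delta,\bar y',\bar b,\bar\Lambda)$ holds, and the cosets are unchanged. Therefore $a'+p\Gamma\in E$. But $a'\equiv a+\varepsilon$ modulo $p\Gamma$, and $\varepsilon\notin\Z\delta+p\Gamma$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adler} H. Adler, \emph{Strict orders prohibit elimination of hyperimaginaries}, preprint, 2007.
\bibitem{CH} R. Cluckers and I. Halupczok, \emph{Quantifier elimination in ordered abelian groups}, Confluentes Math. 3 (2011), 587--615.
\bibitem{DH} J. Derakhshan and E. Hrushovski, \emph{Imaginaries, products and the adele ring}, preprint.
\bibitem{Farre} R. Farr\'e, \emph{Strong ordered abelian groups and dp-rank}, arXiv:1706.05471.
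\bibitem{Gurevich} Y. Gurevich, \emph{Expanded theory of ordered abelian groups}, Ann. Math. Logic 12 (1977), 193--228.
\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.
\bibitem{Hrushovski} E. Hrushovski, \emph{Imaginaries and definable types in algebraically closed valued fields}, in Valuation Theory in Interaction, EMS, 2014.
\bibitem{JSW} F. Jahnke, P. Simon and E. Walsberg, \emph{Dp-minimal valued fields}, J. Symb. Log. 82 (2017), 151--165.
\bibitem{LP} D. Lascar and A. Pillay, \emph{Hyperimaginaries and automorphism groups}, J. Symb. Log. 66 (2001), 127--143.
\bibitem{Liccardo} M. Liccardo, \emph{Ordered abelian groups that do not have elimination of imaginaries}, arXiv:2105.14646.
\bibitem{Nachbin} L. Nachbin, \emph{Topology and Order}, Van Nostrand, 1965.
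\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.
\bibitem{Prest} M. Prest, \emph{Model Theory and Modules}, Cambridge University Press, 1988.
\bibitem{RZ} A. Robinson and E. Zakon, \emph{Elementary properties of ordered abelian groups}, Trans. Amer. Math. Soc. 96 (1960), 222--236.
\bibitem{Rubin} M. Rubin, \emph{Theories of linear order}, Israel J. Math. 17 (1974), 392--443.
\bibitem{Schmitt} P. H. Schmitt, \emph{Model theory of ordered abelian groups}, Habilitationsschrift, Heidelberg, 1982.
\bibitem{Vicaria} M. Vicar\'ia, \emph{Elimination of imaginaries in ordered abelian groups with bounded regular rank}, arXiv preprint, June 2021.
\bibitem{Wells} H. Wells, \emph{Definable functions to quotients in ordered abelian groups}, arXiv:2604.00122.
\end{thebibliography}
\end{document}
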